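\documentclass[10pt,reqno]{amsproc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\xT}{\mathbf{T}}
\newcommand{\xR}{\mathbf{R}}
\newcommand{\xZ}{\mathbf{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dsigma}{\,\mathrm{d}\sigma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

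\begin{document}

\title[Sharp Rellich inequalities]{Sharp $L^p$ Rellich inequalities on graph domains in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider harmonic functions below a periodic Lipschitz graph in $\xR^{d+1}$. For $1<p\le 2$, we prove that the $L^p(\mathrm{d}x)$-norm of the gradient on the boundary is at most $p/(p-1)$ times that of the Neumann data, whatever the graph and the dimension. For $p=1$ there is a weak type bound with constant $2$. These constants and the range of $p$ are optimal. The same bounds hold in terms of the gradient of the Dirichlet data if $p=2$ or $d=1$. For $1<p<2$ and $d\ge2$ they fail, and we find the exact order of growth of the best constant with the slope of the graph.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge1$ and write $\xT^d=(\xR/2\pi\xZ)^d$. To real valued functions $h\in W^{1,\infty}(\xT^d)$ and $\zeta\in H^{1/2}(\xT^d)$ we associate the variational solution $\phi$ of
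\begin{equation}\label{eq:phi}
\left\{
\begin{aligned}
&\Delta_{x,y}\phi=0\quad\text{in }\Omega=\{(x,y)\in\xT^d\times\xR\,;\,y<h(x)\},\\
&\phi\vert_{y=h}=\zeta,\qquad \nabla_{x,y}\phi\in L^2(\Omega).
\end{aligned}
\right.
\end{equation}
Throughout, $\nabla$ is the gradient in $x$ and $\|\cdot\|_p$ is the norm of $L^p(\xT^d,\mathrm{d}x)$. The unit normal and the Dirichlet-to-Neumann operator are
\[
N=\frac1w\begin{pmatrix}-\nabla h\\1\end{pmatrix},\qquad
G(h)\zeta=w\,\partial_N\phi\vert_{y=h},\qquad\text{where } w=\sqrt{1+|\nabla h|^2}.
\]
If $\zeta\in H^1(\xT^d)$ then $G(h)\zeta\in L^2(\xT^d)$ (see Proposition~\ref{P:Rellich}). The trace $\cS\zeta=(\nabla_{x,y}\phi)\vert_{y=h}$ of the gradient is then defined by the formulas that the chain rule gives in the smooth case:
\begin{equation}\label{eq:BV}
\cS\zeta=(\cV,\cB),\qquad
\cB=\frac{G(h)\zeta+\nabla h\cdot\nabla\zeta}{w^2},\qquad
\cV=\nabla\zeta-\cB\nabla h .
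\end{equation}

A Rellich inequality bounds $\cS\zeta$ by one of the two boundary data $\nabla\zeta$ and $G(h)\zeta$. In $L^2$, such bounds come from an identity of Rellich~\cite{Re40}, and they underlie the theory of boundary value problems in Lipschitz domains (see \cite{Necas,JK81,Ve84}). Dahlberg and Kenig~\cite{DK87} extended them to $L^p$ for $1<p<2+\eps$, with constants depending on the dimension and on the Lipschitz character of the domain.

The dependence on the domain was examined by Agrawal and Alazard~\cite{AA}. Their main theorem states that, for $h\in C^1(\xT^d)$,
\begin{equation}\label{eq:AA}
\int_{\xT^d}(\partial_N\phi)^2\dx\le40\int_{\xT^d}w^4|\nabla\zeta|^2\dx,\qquad
\int_{\xT^d}|\cS\zeta|^2\dx\le41\int_{\xT^d}w^4|\nabla\zeta|^2\dx.
\end{equation}
For $d=1$ they proved $\|\partial_N\phi\|_2\le2\|\zeta_x\|_2$ and $\|\partial_T\phi\|_2\le 2\|G(h)\zeta\|_2$, where $\partial_T\phi=\zeta_x/w$, and they stated $L^p$ versions, to which we return below. Also in the plane, Carro, Naibo and Soria-Carro~\cite{CNS} turned Rellich's identity into weighted identities and estimates for the Hilbert transform.

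In this paper we determine all pairs $(d,p)$ for which a Rellich inequality in $L^p(\mathrm{d}x)$ holds with a constant independent of $h$, and we compute the best constant in each case. We start with the optimal form of \eqref{eq:AA}.

\begin{theorem}\label{T:L2}
Let $d\ge1$. For all $h\in W^{1,\infty}(\xT^d)$ and all $\zeta\in H^1(\xT^d)$,
\begin{equation}\label{eq:L2}
\int_{\xT^d}(\partial_N\phi)^2\dx\le\int_{\xT^d}|\cS\zeta|^2\dx\le4\int_{\xT^d}|\nabla\zeta|^2\dx .
\end{equation}
In every dimension the constant $4$ is optimal, even as a bound for the first integral. Moreover, if $\|\nabla h\|_\infty\le M$ and $K=M+\sqrt{1+M^2}$, then
\begin{equation}\label{eq:K}
K^{-1}\|\nabla\zeta\|_2\le\|G(h)\zeta\|_2\le K\|\nabla\zeta\|_2,
\end{equation}
and both inequalities are optimal for every $M\geq 0$.
\end{theorem}

\begin{rem}
$(i)$ These inequalities only require a rearrangement of the classical identity, and we claim no priority for that step. See \cite[Proposition~2.1]{Al24} for a derivation of Rellich estimates in any dimension from Noether's theorem, and \cite[Section~3]{CNS} for an estimate with the constant $K$ when $d=1$.

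$(ii)$ The estimate \eqref{eq:L2} remains true for $h\in C^0(\xT^d)\cap H^1(\xT^d)$; see \S\ref{S:rough}.
\end{rem}

Our main result is the following estimate in terms of the Neumann data.

\begin{theorem}\label{T:main}
Let $d\ge1$ and $1<p\le2$. For all $h\in W^{1,\infty}(\xT^d)$ and all $\zeta\in H^1(\xT^d)$,
\begin{equation}\label{eq:main}
\big\|(\nabla_{x,y}\phi)\vert_{y=h}\big\|_p\le\frac{p}{p-1}\,\|G(h)\zeta\|_p,
\end{equation}
and, for all $t>0$,
\begin{equation}\label{eq:weak}
t\,\big|\{x\in\xT^d\,;\,|(\nabla_{x,y}\phi)(x,h(x))|>t\}\big|\le2\,\|G(h)\zeta\|_1 .
\end{equation}
In every dimension the constants $p/(p-1)$ and $2$ are optimal, even among smooth $h$ and $\zeta$.
\end{theorem}

In two-dimensional domains, harmonic conjugation exchanges the two data.

\begin{cor}\label{C:1D}
If $d=1$, then \eqref{eq:main} and \eqref{eq:weak} hold with $\zeta_x$ in place of $G(h)\zeta$, with the same optimal constants.
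\end{cor}

One might expect this corollary to hold in any dimension, as it does for $p=2$. It does not. Denote by $C_{d,p}(M)$ the least constant $C$ such that $\|\cS\zeta\|_p\le C\|\nabla\zeta\|_p$ for all $\zeta\in H^1(\xT^d)$ and all $h$ with $\|\nabla h\|_\infty\le M$.

\begin{theorem}\label{T:growth}
Let $d\ge2$ and $1<p<2$. For all $M\ge2$,
\[
C_{d,p}(M)\asymp
\begin{cases}
M^{\frac2p-1}(\log M)^{-\frac1p}&\text{if }d=2,\\[2pt]
M^{\frac2p-1}&\text{if }d\ge3,
\end{cases}
\]
where the implicit constants depend only on $d$ and $p$.
\end{theorem}

Here we obtain the order of $C_{d,p}(M)$, not its value. Our last result shows that \eqref{eq:main} admits neither a larger exponent nor a positive power of $w$ on the left.

\begin{prop}\label{P:neg}
$(i)$ For each $d\ge1$ and $2<p<\infty$ there is a Lipschitz function $h$ for which neither $\|\cS\zeta\|_p\le C\|G(h)\zeta\|_p$ nor $\|\cS\zeta\|_p\le C\|\nabla\zeta\|_p$ holds with a constant $C$ independent of $\zeta$.

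$(ii)$ Let $d=1$, $1<p\le2$ and $a>0$. Neither of the inequalities
\begin{equation}\label{eq:false}
\int_{\xT}|\partial_T\phi|^pw^a\dx\le C\int_{\xT}|G(h)\zeta|^p\dx,\qquad
\int_{\xT}|\partial_N\phi|^pw^a\dx\le C\int_{\xT}|\zeta_x|^p\dx
\end{equation}
holds for all smooth $h$ and $\zeta$ with a constant $C$ independent of $h$.
\end{prop}

\begin{rem}
Part $(i)$ is the familiar effect of a re-entrant corner. Part $(ii)$ corrects \cite[Theorem~1.7]{AA}. Since $\mathrm{d}\sigma=w\dx$, that statement is \eqref{eq:false} with $a=2-p$ and $C=C_p$, so it cannot hold for $p<2$. Its proof interpolates an unweighted weak type bound with a weighted $L^2$ bound, and this step does not give a constant independent of the weights. Theorem~\ref{T:main} and Corollary~\ref{C:1D} show that \eqref{eq:false} is true with $a=0$ and $C=(p/(p-1))^p$.
\end{rem}

The proof of Theorem~\ref{T:main} adapts a recent method. We split the data by solving an obstacle problem. This decomposition goes back to Br\'ezis and Strauss~\cite{BS73}, and Ouyang, Spector and Stockdale~\cite{OSS} used it to prove a dimension-free weak type bound for the Riesz transforms. Ba\~nuelos, Hormozi and Volberg~\cite[Theorem~3.3]{BHV} drew from it a centered weak type principle for nonlocal operators, which is the abstract counterpart of our proof of \eqref{eq:weak}. To reach $L^p$ we integrate Burkholder's weak type function~\cite{Bu84}, by a formula found in~\cite{BMS}. This circle of ideas led to the computation of the norm of the Beurling--Ahlfors transform (see \cite{Aetal,Gu} and the account in~\cite{BHV}). Two observations allow us to apply it here. First, Rellich's identity says that $G(h)\zeta\mapsto\cS\zeta-(0,G(h)\zeta)$ is an isometry in $L^2(\mathrm{d}x)$. Second, the error due to the nonlocality of this map is paid for by a Kato inequality, with no loss in the constant.

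\section{Rellich estimates in $L^2$}\label{S:2}

We write $G=G(h)$ when $h$ is fixed. Recall that $G\colon H^{1/2}\to H^{-1/2}$ is defined by
\begin{equation}\label{eq:form}
\cE(\zeta,\psi):=\langle G\zeta,\psi\rangle=\iint_\Omega\nabla_{x,y}\phi\cdot\nabla_{x,y}\Psi,
\end{equation}
where $\Psi$ is any function with finite Dirichlet energy and trace $\psi$. The form $\cE$ is symmetric, $G\zeta$ has mean zero, and $\cE(\psi,\psi)\le\iint_\Omega|\nabla_{x,y}\Psi|^2$. For fixed $h$, the quantity $\cE(\psi,\psi)^{1/2}+\|\psi\|_1$ is an equivalent norm on $H^{1/2}(\xT^d)$.

Set $\cT\zeta=\cS\zeta-(0,G\zeta)$. From \eqref{eq:BV} we get $G\zeta=\cB-\nabla h\cdot\cV$ and
\begin{gather}
\cS\zeta=(\nabla\zeta,0)+w\cB\,N,\qquad \cS\zeta\cdot N=\frac{G\zeta}{w},\label{eq:S}\\
|\cT\zeta|^2-(G\zeta)^2=|\cV|^2-\cB^2+2\cB\,\nabla h\cdot\cV=|\nabla\zeta|^2-w^2\cB^2 .\label{eq:alg}
\end{gather}
In particular $|\cS\zeta|\le|\nabla\zeta|+|G\zeta|$, and
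\begin{equation}\label{eq:local}
|\cS\zeta|=|G\zeta|/w\quad\text{and}\quad|\cT\zeta|\le|G\zeta|\qquad\text{wherever }\nabla\zeta=0 .
\end{equation}
We shall use that $\nabla u=0$ almost everywhere on $\{u=0\}$ when $u\in H^1$.

\subsection{Rellich's identity}
The next proposition is classical in substance. We include a proof because we need the exact identities for Lipschitz $h$.

\begin{prop}\label{P:Rellich}
Let $h\in W^{1,\infty}(\xT^d)$ and $\zeta\in H^{1/2}(\xT^d)$. Then $\zeta\in H^1$ if and only if $G\zeta\in L^2$, and in this case
\begin{equation}\label{eq:iso}
\|w\cB\|_2=\|\nabla\zeta\|_2,\qquad\|\cT\zeta\|_2=\|G\zeta\|_2 .
\end{equation}
\end{prop}

\begin{proof}
{\em Step 1: Smooth data.} The vector field $2(\partial_y\phi)\nabla_{x,y}\phi-(0,|\nabla_{x,y}\phi|^2)$ is divergence free and decays as $y\to-\infty$. Its flux through $\partial\Omega$ therefore vanishes. This flux is minus the integral of \eqref{eq:alg}, whence \eqref{eq:iso}.

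\smallbreak
{\em Step 2: Approximation.} Let $h_n$ be mollifications of $h$. After the change of variables $y=z+h_n(x)$, the Dirichlet energies become quadratic forms on a fixed space. Their coefficients are uniformly bounded, uniformly elliptic and converge almost everywhere. Hence the variational solutions of the Dirichlet and Neumann problems converge in energy when their data converge in $H^{1/2}$ and $H^{-1/2}$ respectively.

Suppose that $\zeta\in H^1$, and take smooth $\zeta_n\to\zeta$ in $H^1$. Then $G(h_n)\zeta_n\to G\zeta$ in $H^{-1/2}$. By Step~1, $G(h_n)\zeta_n=w_n^2\cB_n-\nabla h_n\cdot\nabla\zeta_n$ is bounded in $L^2$. So $G\zeta\in L^2$ and $w_n\cB_n\rightharpoonup w\cB$, which gives $\|w\cB\|_2\le\|\nabla\zeta\|_2$.

Suppose that $G\zeta\in L^2$. Take smooth $f_n\to G\zeta$ in $L^2$ with mean zero, and let $\zeta_n$ be the smooth solution of $G(h_n)\zeta_n=f_n$ with the same mean as $\zeta$. Then $\zeta_n\to\zeta$ in $H^{1/2}$. By Step~1, $\nabla\zeta_n=\cV_n+\cB_n\nabla h_n$ is bounded in $L^2$. So $\zeta\in H^1$, and weak convergence gives $\|\cT\zeta\|_2\le\|G\zeta\|_2$.

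The integral of \eqref{eq:alg} is thus both nonnegative and nonpositive.
\end{proof}

\subsection{Proof of the inequalities in Theorem~\ref{T:L2}}
The estimate \eqref{eq:L2} follows from \eqref{eq:S}, \eqref{eq:iso} and the triangle inequality. For \eqref{eq:K}, write
\[
G\zeta=w\,(w\cB)-\nabla h\cdot\nabla\zeta,\qquad
\nabla\zeta=\big(\cV+(\cB-G\zeta)\nabla h\big)+(G\zeta)\nabla h .
\]
Since $|\cV+(\cB-G\zeta)\nabla h|\le w|\cT\zeta|$, both bounds follow from \eqref{eq:iso}. Optimality is proved in Section~\ref{S:4}.

\subsection{Non-Lipschitz graphs}\label{S:rough}
Let $h\in C^0\cap H^1$ and $\zeta\in H^1$. Fix a smooth function $\chi(y)$ equal to $1$ for $y\ge\min h-1$ and to $0$ for $y\le\min h-2$. Let $\Pi$ be the orthogonal projection, for the Dirichlet energy in $\Omega$, onto the closure of $C^\infty_c(\Omega)$. Set $\phi=\chi\zeta-\Pi(\chi\zeta)$ and define the distribution $G\zeta$ by \eqref{eq:form} with $\Psi=\chi\psi$. For Lipschitz $h$ these are the previous definitions. We claim that $G\zeta\in L^1$ and that \eqref{eq:L2} holds.

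Take smooth $h_n\le h$ converging to $h$ in $C^0\cap H^1$. Each compact subset of $\Omega$ lies in $\Omega_n$ for large $n$, so the projections $\Pi_n$ converge strongly to $\Pi$. Hence $G(h_n)\zeta\to G\zeta$ as distributions. Along a subsequence, $w_n\cB_n\rightharpoonup q$ in $L^2$ with $\|q\|_2\le\|\nabla\zeta\|_2$. Since $w_n\to w$ in $L^2$, we get $G\zeta=wq-\nabla h\cdot\nabla\zeta\in L^1$. Thus $w\cB=q$, and \eqref{eq:S} gives \eqref{eq:L2}.

\section{Obstacle problem and Rellich estimates}\label{S:3}

In this section we prove the inequalities in Theorem~\ref{T:main} and Corollary~\ref{C:1D}.

\subsection{Proof of \eqref{eq:main} and \eqref{eq:weak}}
There are four steps.

\smallbreak
{\em Step 1: A Kato inequality.} We use the convention $\sgn 0=0$.

\begin{lemma}\label{L:Kato}
For all $u\in H^1(\xT^d)$,
\begin{equation}\label{eq:Kato}
\int_{\{u=0\}}|Gu|\dx\le\int_{\xT^d}\sgn(u)\,Gu\dx .
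\end{equation}
In particular, if $u\ge0$ then $Gu\le0$ almost everywhere on $\{u=0\}$.
\end{lemma}

\begin{proof}
Let $\psi$ be smooth with $|\psi|\le1$, and let $\phi$ and $\Psi$ be the harmonic extensions of $u$ and $\psi$. Set $\tau(s)=\max(-1,\min(1,s))$. Applying \eqref{eq:form} with the test function $\tau(\phi/\eps+\Psi)$ gives
\begin{align*}
\int_{\xT^d}\tau\Big(\frac u\eps+\psi\Big)Gu\dx
&=\iint_{\{|\phi/\eps+\Psi|<1\}}\Big(\frac1\eps|\nabla_{x,y}\phi|^2+\nabla_{x,y}\phi\cdot\nabla_{x,y}\Psi\Big)\\
&\ge-\frac\eps4\iint_\Omega|\nabla_{x,y}\Psi|^2 .
\end{align*}
As $\eps\to0$ we obtain $\int\sgn(u)Gu\dx+\int_{\{u=0\}}\psi\,Gu\dx\ge0$. Letting $\psi$ tend to $-\sgn(Gu)$ almost everywhere proves \eqref{eq:Kato}. If $u\ge0$, the right-hand side of \eqref{eq:Kato} equals $-\int_{\{u=0\}}Gu\dx$ because $Gu$ has mean zero. This gives the last assertion.
\end{proof}

{\em Step 2: Splitting the data.}

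\begin{lemma}\label{L:obstacle}
Let $\zeta\in H^1(\xT^d)$ and $t>0$. There is $u\in H^1(\xT^d)$ such that $\mu=G(\zeta-u)$ satisfies $|\mu|\le t$ on $\xT^d$ and $\mu=t\sgn u$ on $\{u\ne0\}$, almost everywhere.
\end{lemma}

\begin{proof}
The functional $J(u)=\frac12\cE(\zeta-u,\zeta-u)+t\|u\|_1$ is convex, continuous and coercive on $H^{1/2}$, so it has a minimizer $u$. From $J(u+sv)\ge J(u)$ with $s\to0^+$ we get $\langle\mu,v\rangle\le t\|v\|_1$ for all $v\in H^{1/2}$. Hence $\mu\in L^\infty$ and $|\mu|\le t$. Differentiating $J((1+s)u)$ at $s=0$ gives $\int\mu u\dx=t\|u\|_1$, which forces $\mu=t\sgn u$ where $u\ne0$. Finally $\zeta-u\in H^1$ by Proposition~\ref{P:Rellich}.
\end{proof}

{\em Step 3: The main inequality.} For $t>0$ and $a,b\ge0$, consider Burkholder's function
\[
U_t(a,b)=\begin{cases}b^2-a^2&\text{if }a+b\le t,\\ t^2-2ta&\text{if }a+b>t.\end{cases}
\]
The two expressions differ by $b^2-(t-a)^2$. Therefore
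\begin{equation}\label{eq:U1}
U_t(a,b)\le t^2-2ta\quad\text{for all }a,b,\qquad
U_t(a,b)\le b^2-a^2\quad\text{if }a\le t.
\end{equation}
Also, $U_t$ is continuous and $|\partial_aU_t|+|\partial_bU_t|\le2t$ in both regions, so that
\begin{equation}\label{eq:U2}
|U_t(a,b)-U_t(a',b')|\le2t\max(|a-a'|,|b-b'|).
\end{equation}

\begin{prop}\label{P:key}
For all $\zeta\in H^1(\xT^d)$ and all $t>0$,
\begin{equation}\label{eq:key}
\int_{\xT^d}U_t\big(|G\zeta|,|\cT\zeta|\big)\dx\le0 .
\end{equation}
\end{prop}

\begin{proof}
Let $u$ and $\mu$ be given by Lemma~\ref{L:obstacle}, and set $\eta=\zeta-u$. Then
\[
G\zeta=\mu+Gu,\qquad\cT\zeta=\cT\eta+\cT u,\qquad\|\cT\eta\|_2=\|\mu\|_2,
\]
where the last equality is \eqref{eq:iso}.

On $\{u\ne0\}$ we have $\mu^2=t^2$ and $|G\zeta|\ge\sgn(u)G\zeta=t+\sgn(u)Gu$. By the first inequality in \eqref{eq:U1},
\[
U_t(|G\zeta|,|\cT\zeta|)\le-t^2-2t\sgn(u)Gu\le|\cT\eta|^2-\mu^2-2t\sgn(u)Gu .
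\]
On $\{u=0\}$ we have $|\cT u|\le|Gu|$ by \eqref{eq:local}. By \eqref{eq:U2} and the second inequality in \eqref{eq:U1},
\[
U_t(|G\zeta|,|\cT\zeta|)\le U_t(|\mu|,|\cT\eta|)+2t|Gu|\le|\cT\eta|^2-\mu^2+2t|Gu| .
\]
So the integral in \eqref{eq:key} is at most
\[
\|\cT\eta\|_2^2-\|\mu\|_2^2+2t\Big(\int_{\{u=0\}}|Gu|\dx-\int_{\xT^d}\sgn(u)Gu\dx\Big),
\]
which is nonpositive by Lemma~\ref{L:Kato}.
\end{proof}

{\em Step 4: Conclusion.} Set $a=|G\zeta|$, $b=|\cT\zeta|$ and $s=a+b$. Then $s\in L^2$ and $|\cS\zeta|\le s$. Since $U_t(a,b)\ge t^2\mathbf 1_{\{s>t\}}-2ta$, the inequality \eqref{eq:key} gives $t|\{s>t\}|\le2\|a\|_1$. This proves \eqref{eq:weak}.

For $p=2$, \eqref{eq:main} follows from \eqref{eq:iso}. For $1<p<2$ we have
\begin{align*}
\int_0^\infty t^{p-3}U_t(a,b)\dt
&=\frac{s^p}{p}-\frac{2as^{p-1}}{p-1}+\frac{(b-a)s^{p-1}}{2-p}\\
&=\frac{2}{p(2-p)}\Big(s^p-\frac{p}{p-1}\,as^{p-1}\Big),
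\end{align*}
and $\int_0^\infty t^{p-3}|U_t(a,b)|\dt\le C_ps^p$. Fubini's theorem, \eqref{eq:key} and H\"older's inequality now give
\[
\|s\|_p^p\le\frac p{p-1}\int_{\xT^d}as^{p-1}\dx\le\frac p{p-1}\|a\|_p\|s\|_p^{p-1}.
\]
This proves \eqref{eq:main}.

\subsection{Proof of Corollary~\ref{C:1D}}
Let $d=1$. The flux of $\phi$ through the horizontal circles vanishes, so $\phi$ has a periodic harmonic conjugate $\tilde\phi$, with $\nabla_{x,y}\tilde\phi=(-\phi_y,\phi_x)\in L^2(\Omega)$. Let $\tilde\zeta$ be its trace. Green's formula
\[
\iint_\Omega(F_x\Psi_y-F_y\Psi_x)=\big\langle\partial_x(F\vert_{y=h}),\Psi\vert_{y=h}\big\rangle,
\]
applied with $F=\phi$ and with $F=\tilde\phi$, gives
\begin{equation}\label{eq:conj}
G\tilde\zeta=\zeta_x,\qquad\tilde\zeta_x=-G\zeta .
\end{equation}
In particular $\tilde\zeta\in H^1$. Since $|\cS\zeta|^2=(\zeta_x^2+(G\zeta)^2)/w^2$, we have $|\cS\tilde\zeta|=|\cS\zeta|$. It remains to apply Theorem~\ref{T:main} to $\tilde\zeta$. The same symmetry transfers the optimality of the constants.

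\section{Holomorphic functions and optimality}\label{S:4}

In this section we prove the optimality statements in Theorems~\ref{T:L2} and~\ref{T:main}, together with Proposition~\ref{P:neg}. It is enough to treat $d=1$, since in higher dimensions one can use functions of $x_1$ alone. Write $z=x+iy$. Let $\Phi$ be $2\pi$-periodic, bounded and holomorphic near $\overline\Omega$. Then $\phi=\RE\Phi$ solves \eqref{eq:phi}, and
\begin{equation}\label{eq:hol}
|\cS\zeta|=|\Phi'(x+ih(x))|,\qquad
\zeta_x-iG\zeta=\frac{\mathrm d}{\mathrm dx}\,\Phi(x+ih(x)).
\end{equation}

\subsection{Corners}
Let $1<p<\infty$, $\gamma=1-1/p$ and $0<\alpha<\pi$. For small $\eps>0$, set
\[
h(x)=-|x|\cot\alpha\quad(|x|\le\pi),\qquad\Phi_\eps(z)=\big(1-e^{-iz-\eps}\big)^\gamma ,
\]
with the principal branch. The function $\Phi_\eps$ is holomorphic off the half-lines $\{x\in2\pi\xZ,\ y\ge\eps\}$, which do not meet $\overline\Omega$. The weight $w=1/\sin\alpha$ is constant.

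On the boundary, $iz=w|x|e^{\pm i\alpha}$, where $\pm$ is the sign of $x$. With $q=\eps+w|x|e^{\pm i\alpha}$, we get from \eqref{eq:hol}
\[
\zeta_x-iG\zeta=\pm\gamma we^{\pm i\alpha}e^{-q}(1-e^{-q})^{\gamma-1}.
\]
For fixed $\alpha$ we have $|q|\asymp\eps+|x|$. Hence this expression is $O(\eps^{\gamma-1})$ for $|x|\le\eps$, while for $\eps\le|x|\le\pi$ it equals
\[
\pm\gamma w^\gamma|x|^{\gamma-1}e^{\pm i\gamma\alpha}\Big(1+O\Big(|x|+\frac\eps{|x|}\Big)\Big).
\]
Since $(\gamma-1)p=-1$, the region $|x|\le\eps$ and the remainder contribute $O(1)$ in $L^p$. Setting $\Lambda_\eps=\gamma w^\gamma(2\log(1/\eps))^{1/p}$, we find, as $\eps\to0$,
\begin{equation}\label{eq:ratios}
\frac{\|\zeta_x\|_p}{\Lambda_\eps}\to|\cos\gamma\alpha|,\qquad
\frac{\|G\zeta\|_p}{\Lambda_\eps}\to\sin\gamma\alpha,\qquad
\frac{\|\cS\zeta\|_p}{\Lambda_\eps}\to\sin\alpha .
\end{equation}
By \eqref{eq:conj}, the conjugate function satisfies the same relations with $\zeta_x$ and $G\zeta$ exchanged. We draw three consequences.

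First let $1<p\le2$ and $\alpha\le\pi/2$. Then
\[
\lim_{\eps\to0}\frac{\|\partial_T\phi\|_p}{\|G\zeta\|_p}=\sin\alpha\,\cot\gamma\alpha,
\qquad
\lim_{\alpha\to0}\sin\alpha\,\cot\gamma\alpha=\frac1\gamma=\frac p{p-1}.
\]
So the constant in \eqref{eq:main} is optimal. The conjugate function, with $p=2$, shows that the constant $4$ in \eqref{eq:L2} is optimal for $\partial_N\phi$. As $w\to\infty$ when $\alpha\to0$, both inequalities in \eqref{eq:false} fail. These conclusions persist for smooth data. Indeed, we may keep $\Phi_\eps$ and replace $h$ by its mollifications, which are still nonpositive; all the integrals converge by dominated convergence.

Next let $p=2$ and $\cot\alpha=M$. Then $\|\zeta_x\|_2/\|G\zeta\|_2\to\cot(\alpha/2)=M+\sqrt{1+M^2}$. Together with the conjugate function, this shows that \eqref{eq:K} is optimal.

Finally let $p>2$ and choose $\alpha=\pi/(2\gamma)<\pi$. Then $\|\zeta_x\|_p/\|\cS\zeta\|_p\to0$, and $\|G\tilde\zeta\|_p/\|\cS\tilde\zeta\|_p\to0$. This completes the proof of Proposition~\ref{P:neg}.

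\subsection{The weak type constant}
We use a flow with constant speed on the boundary, in the spirit of Borda's mouthpiece. For $0<\rho<1$ and $\IM s\le0$, set
\[
Z(s)=s+\frac1{2i}\log\big(1-\rho^2e^{-2is}\big),\qquad Z'(s)=\frac1{1-\rho^2e^{-2is}} .
\]
Since $\RE Z'>0$ and $Z(s)-s$ is bounded and periodic, $Z$ maps the lower half-plane conformally onto the domain below a smooth $2\pi$-periodic graph $y=h(x)$. The function $Q(s)=e^{-is}Z'(s)$ is a power series in $e^{-is}$ without constant term, so it has a bounded periodic primitive. Define $\Phi$ by $(\Phi\circ Z)'=-iQ$.

By \eqref{eq:hol}, $|\cS\zeta|=1$ everywhere, and $G\zeta\dx=\RE Q\ds$ along the boundary. With $\xi=e^{-is}$,
\[
Q=\frac1{4\rho}\Big(\frac{1+\rho\xi}{1-\rho\xi}-\frac{1-\rho\xi}{1+\rho\xi}\Big).
\]
For real $s$, each of the two fractions has a positive real part with mean $1$. Hence $\|G\zeta\|_1\le\pi/\rho$, whereas $|\{|\cS\zeta|>t\}|=2\pi$ for $t<1$. Letting $t$ and $\rho$ tend to $1$ shows that the constant $2$ in \eqref{eq:weak} is optimal.

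\section{Dirichlet data in higher dimensions}\label{S:5}

In this section we prove Theorem~\ref{T:growth}. We assume $d\ge2$ and $1<p<2$, and we denote by $c,C$ positive constants depending only on $d$ and $p$.

\subsection{The lower bound}
Taking $h=0$ gives $C_{d,p}(M)\ge1$, so we may assume that $M$ is large. We consider a flat surface from which a thin needle hangs down. Fix $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1/2)$. For small $r>0$ and $x\in[-\pi,\pi]^d$, set
\[
h(x)=-L\chi\Big(\frac xr\Big),\qquad\zeta(x)=\chi\Big(\frac x{2r}\Big),\qquad
L^2=\begin{cases}\log(1/r)&\text{if }d=2,\\ r^{2-d}&\text{if }d\ge3.\end{cases}
\]
Choose $r$ so that $\|\nabla h\|_\infty=M$. Then $M\asymp L/r$ and $\|\nabla\zeta\|_p\asymp r^{d/p-1}$.

We claim that $\cE(\zeta,\zeta)\ge c/L$. Since $\zeta=1$ on the support of $h$, we can extend $\phi$ by $1$ to the half-cylinder $\{y\le0\}$ without changing its energy. The extension equals $\zeta$ for $y=0$ and equals $1$ on $B(0,r/2)\times[-L,0]$. Let $\bar\phi(y)$ be its mean over $\xT^d$ at height $y$, so that $\bar\phi(0)\le1/4$.

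If $\bar\phi(y)\ge1/2$ for some $y\in[-L,0]$, the Cauchy--Schwarz inequality gives $\iint(\partial_y\phi)^2\ge c/L$. Otherwise, let $\kappa$ be the multiple of $\chi(2x/r)$ with integral $1$. Its Fourier coefficients are $O((1+r|k|)^{-d})$. Hence, for all $y\in[-L,0]$,
\begin{align*}
\frac12\le\int_{\xT^d}\kappa\,\big(\phi(\cdot,y)-\bar\phi(y)\big)\dx
&\le C\Big(\sum_{k\in\xZ^d\setminus\{0\}}\frac{(1+r|k|)^{-2d}}{|k|^2}\Big)^{\frac12}\|\nabla\phi(\cdot,y)\|_2\\
&\le CL\|\nabla\phi(\cdot,y)\|_2 .
\end{align*}
Squaring and integrating in $y$ proves the claim.

Now $G\zeta$ has mean zero, $\zeta=1$ for $|x|\le r$, and $h=0$ for $|x|\ge r$. Therefore
\[
\frac cL\le\int_{\xT^d}(\zeta-1)G\zeta\dx\le\int_{\{|x|\ge r\}}|\partial_N\phi|\dx\le C\|\cS\zeta\|_p .
\]
Thus $C_{d,p}(M)\ge cL^{-1}r^{1-d/p}$. If $d\ge3$, then $M\asymp r^{-d/2}$ and this bound is $cM^{2/p-1}$. If $d=2$, it is comparable to $M^{2/p-1}L^{-2/p}$, with $L^2\asymp\log M$.

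\begin{rem}
This argument involves $\nabla\zeta$ and $\partial_N\phi$ only at points where $\nabla h=0$. So no positive weights that are functions of $\nabla h(x)$ can restore a uniform estimate.
\end{rem}

\subsection{The upper bound}
Let $\|\nabla h\|_\infty\le M$ with $M\ge2$. By Theorem~\ref{T:L2} and density, we may assume that $\zeta$ is smooth and not constant.

\smallbreak
{\em Step 1: Lipschitz truncation.} Let $\fm$ be the centered Hardy--Littlewood maximal function of the periodic function $|\nabla\zeta|$. It is continuous and positive on $\xT^d$, and $\|\fm\|_p\le C\|\nabla\zeta\|_p$. We recall the pointwise inequality (see~\cite{Ha96})
\[
|\zeta(x)-\zeta(x')|\le C|x-x'|\big(\fm(x)+\fm(x')\big).
\]
For $k\in\xZ$, it provides a $C2^k$-Lipschitz function $g_k$ on $\xT^d$ equal to $\zeta$ on $\{\fm\le2^{k+1}\}$. We take $g_k=0$ if this set is empty. Set $b_k=g_{k+1}-g_k$ and $E_k=\{\fm>2^k\}$. Then $\zeta=\sum_kb_k$ is a finite sum, the support of $b_k$ is contained in the open set $E_k$, and
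\begin{equation}\label{eq:trunc}
\|\nabla b_k\|_\infty\le C2^k,\qquad\sum_k2^{kp}|E_k|\le C\|\nabla\zeta\|_p^p .
\end{equation}
We shall sum the pieces by a standard real interpolation argument.

\begin{lemma}\label{L:sum}
Let $A,A'>0$, and let $(F_k)$ be a finite family of functions with $\|F_k\|_1\le A2^k|E_k|$ and $\|F_k\|_2^2\le A'4^k|E_k|$. Then
\[
\Big\|\sum_kF_k\Big\|_p^p\le CA^{2-p}(A')^{p-1}\|\nabla\zeta\|_p^p .
\]
\end{lemma}

\begin{proof}
Set $F=\sum F_k$, $\nu_k=2^{kp}|E_k|$ and $\lambda_j=2^jA'/A$. Apply Chebyshev's inequality in $L^2$ to $\sum_{k\le j}F_k$ and in $L^1$ to $\sum_{k>j}F_k$. This bounds $\lambda_j^p|\{|F|>2\lambda_j\}|$ by
\[
A^{2-p}(A')^{p-1}\Big[\Big(\sum_{k\le j}2^{(k-j)(1-\frac p2)}\nu_k^{1/2}\Big)^2+\sum_{k>j}2^{(j-k)(p-1)}\nu_k\Big].
\]
Sum over $j\in\xZ$, using Young's convolution inequality and \eqref{eq:trunc}.
\end{proof}

{\em Step 2: The case $d\ge3$.} Let $b$ be $1$-Lipschitz and supported in an open set $E$. By Lemma~\ref{L:Kato} and \eqref{eq:K},
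\[
\|Gb\|_1\le2\int_E|Gb|\dx\le2|E|^{1/2}\|Gb\|_2\le CM|E| .
\]
Using $|\cS b|\le|\nabla b|+|Gb|$ and \eqref{eq:L2}, we get
\begin{equation}\label{eq:atom}
\|\cS b\|_1\le CM|E|,\qquad\|\cS b\|_2^2\le4|E| .
\end{equation}
Lemma~\ref{L:sum} with $F_k=\cS b_k$ gives $\|\cS\zeta\|_p^p\le CM^{2-p}\|\nabla\zeta\|_p^p$, as wanted.

\smallbreak
{\em Step 3: The case $d=2$.} Here both bounds in \eqref{eq:atom} gain a logarithm away from $E$.

\begin{lemma}\label{L:log}
Let $d=2$, and let $b$ be $1$-Lipschitz and supported in an open set $E$. There is a set $E^*$ with $|E^*|\le CM|E|$ such that
\[
\int_{\xT^2\setminus E^*}|\cS b|^2\dx\le\frac{C|E|}{\log M},\qquad
\int_{\xT^2\setminus E^*}|\cS b|\dx\le\frac{CM|E|}{\log M}.
\]
\end{lemma}

\begin{proof}
If $9M|E|\ge1$, take $E^*=\xT^2$. Otherwise, Vitali's lemma gives finitely many disjoint discs $B(x_i,r_i)$, with $x_i\in E$ and $r_i=\dist(x_i,\xT^2\setminus E)$, such that the discs $B_i=B(x_i,3r_i)$ cover the support of $b$. Then $\pi\sum r_i^2\le|E|$, and $|b|\le4r_i$ on $B_i$. The discs $B_i^*=B(x_i,3\sqrt M\,r_i)$ have radius less than $1$. Their union $E^*$ has measure at most $9M|E|$.

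Suppose that $\beta\in H^1$ satisfies $|b|\le\beta$ and vanishes outside $E^*$. Lemma~\ref{L:Kato}, applied to $\beta\pm b$, gives $|Gb|\le-G\beta$ outside $E^*$. By \eqref{eq:local},
\begin{equation}\label{eq:comp}
|\cS b|\le|\cS\beta|\le|G\beta|\qquad\text{almost everywhere outside }E^* .
\end{equation}
We use two different majorants $\beta$.

Let $\theta_i$ be the continuous function equal to $1$ on $B_i$, to $0$ outside $B_i^*$, and affine in $\log|x-x_i|$ in between. Then $\|\nabla\theta_i\|_2^2=4\pi/\log M$. The function $\beta=\max_i4r_i\theta_i$ satisfies $\|\nabla\beta\|_2^2\le C|E|/\log M$. So the first estimate follows from \eqref{eq:comp} and \eqref{eq:L2}.

For the second estimate, set $\omega(s)=\min(1,(2-|s|)_+)$ and
\[
\Theta_i(x,y)=\theta_i(x)\,\omega\Big(\frac{y-h(x_i)}{3Mr_i}\Big).
\]
Then
\[
\iint|\nabla_{x,y}\Theta_i|^2\le\frac{48\pi Mr_i}{\log M}+6\pi r_i\le\frac{CMr_i}{\log M}.
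\]
The trace $\vartheta_i=\Theta_i\vert_{y=h}$ is Lipschitz and vanishes outside $B_i^*$. It equals $1$ on $B_i$, since $|h-h(x_i)|\le3Mr_i$ there. Set $u_i=(2\vartheta_i-1)_+$ and $v_i=\min(2\vartheta_i,1)$. Both are traces of functions whose gradient is bounded pointwise by $2|\nabla_{x,y}\Theta_i|$.

The function $1-v_i$ is nonnegative, equals $1$ outside $B_i^*$, and vanishes where $u_i\ne0$. As $Gu_i\le0$ on $\{u_i=0\}$, we obtain
\[
\int_{\xT^2\setminus B_i^*}|Gu_i|\dx\le-\int_{\xT^2}(1-v_i)Gu_i\dx=\cE(u_i,v_i)\le4\iint|\nabla_{x,y}\Theta_i|^2\le\frac{CMr_i}{\log M}.
\]
The second estimate now follows from \eqref{eq:comp} with $\beta=\sum_i4r_iu_i$.
\end{proof}

Let $E_k^*$ be the set given by Lemma~\ref{L:log} for $b_k/(C2^k)$ and $E_k$. We apply Lemma~\ref{L:sum} twice. For $F_k=\mathbf 1_{E_k^*}\cS b_k$, the $L^2$ bound in \eqref{eq:atom} and the Cauchy--Schwarz inequality allow us to take $A=C\sqrt M$ and $A'=C$. For $F_k=\mathbf 1_{\xT^2\setminus E_k^*}\cS b_k$, we can take $A=CM/\log M$ and $A'=C/\log M$. Hence
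\[
\|\cS\zeta\|_p^p\le C\Big(M^{\frac{2-p}2}+\frac{M^{2-p}}{\log M}\Big)\|\nabla\zeta\|_p^p\le\frac{CM^{2-p}}{\log M}\|\nabla\zeta\|_p^p ,
\]
and Theorem~\ref{T:growth} is proved.

\end{document}
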